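\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}

\title{\textbf{Spending by the Score:\\ Sequential Blotto Games with Unequal Battles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Two rivals spend fixed budgets over a series of battles, observing results and spending as they go. Under majority rule with identical battles, they are known to split their budgets evenly. We solve the game when battles differ in bias and technology. The solution covers every quota, every payoff that is log-concave for both players in the number of wins, and every order of play. If losing probabilities are strictly log-convex in own spending, equilibrium play is unique and pure. Spending responds to the score, but both players always commit the same fraction of what they have left. The value therefore equals that of the simultaneous game. Log-convexity cannot be dispensed with, and quota rules are the only monotone victory rules under which lottery contests always have a pure subgame perfect equilibrium.
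\end{abstract}

\section{Introduction}

A series is often fought with one purse and on changing ground. A team rations its energy over a playoff that alternates between home and away games. A candidate stretches one fund over a run of local races, some friendly and some hostile. Each side sees the score before deciding how much to commit next, and each needs only to win enough of the battles. \citet*{KKS} solved this sequential Blotto game for identical battles: a player spends the same amount on every battle, whatever the score. To our knowledge, the game with non-identical battles has remained unsolved.

A best-of-three series shows what changes. Suppose that the opener is neutral, the second battle favors player $A$, and the third favors player $B$. If $A$ takes the opener, she needs one more win, and the second battle is the likelier to be decisive. If she drops it, she needs both, and the third matters more. No plan fixed in advance suits both cases. One might then expect the order of battles to affect the outcome, or the players to randomize in order to catch each other short of funds.

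Neither happens. We allow each battle its own ratio-form technology and let battles be played singly or in clusters, in an order that may depend on past play. The objective can be a majority, any other quota, or any payoff that is log-concave for both players in the number of wins. Under a condition on technologies that includes all biased Tullock contests with exponent at most one, equilibrium play is unique and pure.

The equilibrium has a property we call \emph{ratio preservation}. In every round the two players commit the same fraction of their remaining budgets, namely
\[
\frac{\text{current importance of the battles being played}}{\text{current importance of all unplayed battles}}.
\]
A battle's importance is its effect on the final payoff, given the score, multiplied by its sensitivity to relative spending. The amounts spent thus move with the score, while the ratio of the budgets stays fixed. Each battle is won with a probability known from the outset, and the series is worth exactly what it would be worth if all battles were fought at once.

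Ratio preservation is easy to explain. Either player could neutralize any plan of the other by copying its proportions. In a pure equilibrium, then, copying must be a best response, and this determines the fraction spent. The difficulty is to exclude large deviations, such as skipping a battle to overwhelm the opponent later. We show that a deviation in a single round is equivalent to a deviation in a simultaneous game over all unplayed battles. We then prove that a player's payoff in that game is log-concave in the battles' hazard rates, which rules out deviations of every size.

We also determine how far the result extends. The condition on technologies is necessary, already in a best-of-three series of identical battles. Among monotone victory rules, quota rules are the only ones for which lottery contests have a pure equilibrium for all orders and budgets. Two further results concern behavior. When a player falls behind, both players shift resources toward that player's weaker battles. Public news about future battles changes spending but has no ex ante value to either side.

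The analysis assumes two players, budgets with no outside use, and observable spending. We do not solve the game with hidden spending, and we do not describe the mixed equilibria that may replace pure ones when our conditions fail.

The paper is closest to work on sequential Blotto games. Besides \citet{KKS}, \citet{LZ} study the even split in a more general setting. \citet{SE} and \citet*{ACI} allow unequal battle prizes, but their players maximize a sum of prizes, so the score does not affect incentives. \citet{Klumpp} and \citet*{FHP} study tug-of-war with budgets. They obtain a constant budget ratio, and \citet{FHP} express the stake as a spatial difference of the value divided by its derivative in that ratio. Our spending rule has the same form. Their main results need a Tullock exponent of at most $1/2$, or a ``leisurely'' game in which moves are randomly cancelled. We need neither restriction.

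A second strand studies simultaneous contests for a majority, where pivotal and close battles attract resources \citep{Lake,Snyder,Stromberg,DM}. \citet*{KLZ} solve a team contest whose reduced form is the simultaneous majoritarian game with heterogeneous battles. They show that both sides choose the same shares, proportional to pivotality times responsiveness, and they establish global optimality through log-concavity of the winning probability. We use that method for the simultaneous step of our proof. Theorem~\ref{thm:lc} extends their log-concavity theorem from odds to hazard rates and from majority rule to all log-concave objectives, by a different argument based on the Lorentzian polynomials of \citet{BH}. Their allocations are fixed before play, whereas ours are revised after every round. \citet{KL} treat general count-dependent prizes with identical, simultaneous battles and costly effort.

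Finally, when effort is costly rather than budgeted, early wins create momentum \citep{HV,KP}. That effect is absent here, as it is in the team contests of \citet*{FLP}.

Section~\ref{sec:model} presents the model and Section~\ref{sec:eq} solves it. Section~\ref{sec:disc} examines the assumptions, derives comparative statics, and discusses applications. Section~\ref{sec:conc} concludes. Proofs not given in the text are in the Appendix.

\section{Model}\label{sec:model}

Players $A$ and $B$ have budgets $W_A,W_B>0$ and contest the battles in $\N=\{1,\dots,n\}$. Play proceeds in rounds. At the start of a round, a \emph{calendar} selects a nonempty cluster $T$ of unplayed battles. The calendar is a commonly known rule that may depend on the whole history. The players then simultaneously choose amounts $x_t\ge0$ and $y_t\ge0$ for $t\in T$, subject to their remaining budgets. Given these amounts, the battles in $T$ are decided independently. Spending and outcomes become public before the next round.

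If $A$ wins $K$ battles in total, she receives $g(K)$ and $B$ receives $1-g(K)$, where $g$ is nondecreasing, $g(0)=0$, and $g(n)=1$. Unspent resources are worthless, and play stops once the payoffs are determined. The solution concept is subgame perfect equilibrium. Players may randomize, and calendars and strategies are Borel measurable.

\subsection{Contest Technology and Objective}

Player $A$ wins battle $t$ with probability $p_t(x_t/y_t)$. The \emph{technology} $p_t:(0,\infty)\to(0,1)$ is continuously differentiable with $p_t'>0$, and it is extended to $[0,\infty]$ by taking limits. We set $x/0=\infty$ for $x>0$ and $0/0=1$. Technologies may be biased and may differ across battles.

\begin{assumption}\label{ass:tech}
For every battle $t$, the two \textbf{hazard rates}
\[
\Lambda_{At}(z)=-\log\bigl(1-p_t(z)\bigr),\qquad \Lambda_{Bt}(z)=-\log p_t(1/z)
\]
are concave on $(0,\infty)$. The assumption holds \textbf{strictly} if they are strictly concave.
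\end{assumption}

Equivalently, each player's probability of losing a battle is log-convex in her own spending.

\begin{assumption}\label{ass:obj}
Both $g$ and $1-g$ are log-concave: for $1\le k\le n-1$,
\[
g(k)^2\ge g(k-1)g(k+1),\qquad \bigl(1-g(k)\bigr)^2\ge\bigl(1-g(k-1)\bigr)\bigl(1-g(k+1)\bigr).
\]
\end{assumption}

\paragraph{Leading examples.}
The biased Tullock technology is
\[
p_t(z)=\frac{\beta_tz^{r_t}}{1+\beta_tz^{r_t}},\qquad \beta_t,r_t>0,
\]
and $r_t=1$ is the lottery. Here $\Lambda_{At}'(z)=r_t\beta_t/(z^{1-r_t}+\beta_tz)$, and $\Lambda_{Bt}'$ has $1/\beta_t$ in place of $\beta_t$. So Assumption~\ref{ass:tech} holds strictly when $r_t\le1$. More generally, it holds strictly whenever each player's odds of winning are concave in her own spending, which is the curvature condition of \citet{KLZ}.

Assumption~\ref{ass:obj} covers every \emph{quota rule} $g(K)=\mathbf 1\{K\ge m\}$, including majority rule. It also covers majority rule with ties split equally, the proportional payoff $K/n$, and a quota drawn after play from a log-concave distribution.

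\subsection{Preliminaries}

A \emph{state} $\sigma=(R,k)$ lists the set $R$ of unplayed battles and the number $k$ of battles that $A$ has won. It is \emph{live} if $g(k)<g(k+|R|)$. For $\mathbf p\in[0,1]^R$, let $X_t$ be independent Bernoulli variables with means given by $\mathbf p$, and write $K_U=\sum_{t\in U}X_t$. Define
\[
F_\sigma(\mathbf p)=\E\,g(k+K_R),\qquad
V_\sigma(\rho)=F_\sigma\bigl((p_t(\rho))_{t\in R}\bigr)\quad\text{for }\rho\in[0,\infty].
\]
Thus $V_\sigma(\rho)$ is $A$'s expected payoff if every remaining battle is fought at the spending ratio $\rho$. The function $F_\sigma$ is nondecreasing and affine in each coordinate. Conditioning on the outcomes in $T\subseteq R$ gives
\begin{equation}\label{eq:tower}
F_{(R,k)}(\mathbf p)=\E\,F_{(R\setminus T,\;k+K_T)}(\mathbf p_{R\setminus T}).
\end{equation}

The model is unchanged in form when the players exchange roles. Seen from $B$'s side, the technology is $\bar p_t(z)=1-p_t(1/z)$ and the objective is $\bar g(j)=1-g(n-j)$. Both assumptions are invariant under this exchange.

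\section{Equilibrium Characterization}\label{sec:eq}

We first show that a round can have only one pure equilibrium, which identifies the candidate strategies. We then state the main result and derive it from a log-concavity condition. The last subsection proves that condition.

\subsection{Ratio Preservation}

Consider a round with a single battle of technology $p$ and remaining budgets $a,b>0$, and put $\rho=a/b$. Suppose that $A$'s continuation payoff is $V^+(z)$ after a win and $V^-(z)$ after a loss, where $z$ is the ratio of the budgets then left. Her payoff in the round is
\[
\Phi(x,y)=p\Bigl(\frac xy\Bigr)V^+\Bigl(\frac{a-x}{b-y}\Bigr)+\Bigl(1-p\Bigl(\frac xy\Bigr)\Bigr)V^-\Bigl(\frac{a-x}{b-y}\Bigr).
\]
Let $V^\pm$ be nondecreasing and continuous on $[0,\infty]$, and continuously differentiable on $(0,\infty)$. With all functions evaluated at $\rho$, set
\[
V=pV^++(1-p)V^-,\qquad \theta=V^+-V^-,\qquad D=p\,(V^+)'+(1-p)(V^-)'.
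\]

\begin{proposition}[Ratio Preservation]\label{prop:ratio}
Suppose that $\theta>0$ and $D>0$. In any pure equilibrium of the round, $A$'s payoff is $V$, and both players spend the fraction $s=\theta p'(\rho)/(\theta p'(\rho)+D)$ of their budgets.
\end{proposition}

\begin{proof}
Against $y\in(0,b)$, the reply $x=\rho y$ yields exactly $V$. Against $y=0$, the payoff from a small $x>0$ approaches $V+(p(\infty)-p(\rho))\theta>V$. Against $y=b$, the payoff from $x$ just below $a$ approaches $p(\rho)V^+(\infty)+(1-p(\rho))V^-(\infty)$, which exceeds $V$ because $D>0$. In the same way, $B$ can hold $A$ to $V$ if $x\in(0,a)$, and strictly below $V$ if $x\in\{0,a\}$.

A pure equilibrium $(x^*,y^*)$ is therefore interior and has payoff $V$. Hence $x=\rho y^*$ is an interior maximizer of $\Phi(\cdot,y^*)$. Its first-order condition, $\theta p'(\rho)/y^*=D/(b-y^*)$, gives $y^*=sb$. The symmetric argument gives $x^*=sa$.
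\end{proof}

The proposition uses neither assumption. It does not assert that a pure equilibrium exists, and we will use it in Section~\ref{sec:roles} to show that sometimes none does.

\subsection{Main Results}

\begin{definition}[Importance]
Let $\sigma=(R,k)$ be live, let $\rho\in(0,\infty)$, and let each $X_j$ have mean $p_j(\rho)$. The \textbf{pivotality} of battle $t\in R$ is
\[
\theta_t=\frac{\partial F_\sigma}{\partial p_t}=\E\bigl[g(k+K_{R\setminus\{t\}}+1)-g(k+K_{R\setminus\{t\}})\bigr].
\]
Its \textbf{importance} is $\theta_tp_t'(\rho)$, and its \textbf{share} is
\[
s_t(\sigma,\rho)=\frac{\theta_tp_t'(\rho)}{\sum_{j\in R}\theta_jp_j'(\rho)}=\frac{\theta_tp_t'(\rho)}{V_\sigma'(\rho)}.
\]
\end{definition}

Every share is positive, because $\sigma$ is live and $K_{R\setminus\{t\}}$ takes each of the values $0,\dots,|R|-1$ with positive probability. The shares are the same when computed from $B$'s side: the pivotalities coincide, and $\bar p_t'(1/\rho)=\rho^2p_t'(\rho)$.

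The \emph{share strategies} are defined as follows. At a live state $\sigma$ with cluster $T$ and remaining budgets $a,b>0$, the players spend
\begin{equation}\label{eq:strategy}
x_t^*=s_t(\sigma,a/b)\,a,\qquad y_t^*=s_t(\sigma,a/b)\,b\qquad(t\in T).
\end{equation}
If a budget is exhausted, each player spends the fraction $1/|R|$ of what she has left on each battle in $T$.

\begin{theorem}[Equilibrium and Value]\label{thm:main}
Under Assumptions~\ref{ass:tech} and~\ref{ass:obj}, the following hold for every calendar and all budgets.
\begin{enumerate}
\item[(i)] The share strategies form a subgame perfect equilibrium.
\item[(ii)] A subgame with state $\sigma$ and remaining budgets $a,b$ has value $V_\sigma(a/b)$ to player $A$.
\item[(iii)] If Assumption~\ref{ass:tech} holds strictly, then every subgame perfect equilibrium, pure or mixed, prescribes \eqref{eq:strategy} with probability one at every live history with $a,b>0$.
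\end{enumerate}
\end{theorem}

Along the equilibrium path, the budget ratio stays at $\rho_0=W_A/W_B$. Player $A$ wins each battle that is reached with probability $p_t(\rho_0)$, regardless of the score. The value $V_{(\N,0)}(\rho_0)$ does not depend on the calendar. No backward recursion is needed to play the equilibrium. In each round a player takes three steps:
\begin{enumerate}
\item Evaluate $p_t$ and $p_t'$ at the current budget ratio for every unplayed battle.
\item Compute each $\theta_t$ from the current score and the distribution of wins in the other unplayed battles.
\item Divide the remaining budget in proportion to $\theta_tp_t'$, and spend the part assigned to the current cluster.
\end{enumerate}

\begin{remark}
The proof shows that a share strategy secures the value whichever cluster is selected, even against an opponent who sees current spending before choosing his own. Neither the right to set the calendar nor the right to move second within a round is worth anything.
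\end{remark}

For the series in the Introduction, take majority rule, equal unit budgets, and lotteries with $(\beta_1,\beta_2,\beta_3)=(1,3,1/3)$. At $\rho=1$ the winning probabilities are $(1/2,3/4,1/4)$, the slopes are $(1/4,3/16,3/16)$, and the initial pivotalities are $(5/8,1/2,1/2)$. Table~\ref{tab} reports each player's spending. The value is $1/2$ in both formats. Yet a player who kept to the simultaneous split in the sequential game would be exploited, since that split does not equalize the opponent's marginal returns once the opener has been decided.

\begin{table}[!htbp]
\centering
\caption{Equilibrium spending in a best-of-three series.}\label{tab}
\medskip
\begin{tabular}{lccc}
\hline
 & Battle 1 & Battle 2 & Battle 3 (if reached)\\
\hline
Simultaneous play & $5/11$ & $3/11$ & $3/11$\\
Sequential play, $A$ wins battle 1 & $5/11$ & $9/22$ & $3/22$\\
Sequential play, $A$ loses battle 1 & $5/11$ & $3/22$ & $9/22$\\
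\hline
\end{tabular}
\end{table}

The known solution for identical battles is a special case.

\begin{corollary}\label{cor:even}
If $p_t(\rho_0)$ is the same for all $t$, then on the path of the share strategies player $i$ spends $W_i\,p_t'(\rho_0)/\sum_{j\in\N}p_j'(\rho_0)$ on each battle $t$ that is reached. With identical technologies, this is the even split.
\end{corollary}

Indeed, all unplayed battles are then equally pivotal at every state, so the shares are always proportional to $p_t'(\rho_0)$.

\subsection{Proof of Theorem~\ref{thm:main}}

The proof rests on the following property, which Section~\ref{sec:lc} derives from Assumption~\ref{ass:obj}.

\paragraph{Log-concavity condition.}
For every state $\sigma=(R,k)$, the function
\[
\Psi_\sigma(\lambda)=F_\sigma\bigl((1-e^{-\lambda_t})_{t\in R}\bigr)
\]
is log-concave on $[0,\infty)^R$. The same is true with the players' roles exchanged.

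\medskip
The condition implies that a player cannot gain by varying the spending ratio across battles while keeping its share-weighted average fixed.

\begin{lemma}\label{lem:nogain}
Let $\sigma=(R,k)$ be live, let $\rho\in(0,\infty)$, and write $s_t=s_t(\sigma,\rho)$. If $\mathbf z\in[0,\infty)^R$ satisfies $\sum_{t\in R}s_tz_t\le\rho$, then
\[
F_\sigma\bigl((p_t(z_t))_{t\in R}\bigr)\le V_\sigma(\rho).
\]
If Assumption~\ref{ass:tech} holds strictly, equality requires $z_t=\rho$ for all $t$.
\end{lemma}

\begin{proof}
Put $\lambda_t=\Lambda_{At}(z_t)$ and $\lambda_t^*=\Lambda_{At}(\rho)>0$. Then $\Psi_\sigma(\lambda^*)=V_\sigma(\rho)$, which is positive because $\sigma$ is live. At $\lambda^*$ we have $\partial\Psi_\sigma/\partial\lambda_t=(1-p_t(\rho))\theta_t>0$. Also, $\Lambda_{At}'(\rho)=p_t'(\rho)/(1-p_t(\rho))$. The tangent inequalities for $\log\Psi_\sigma$ and for $\Lambda_{At}$ give
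\begin{align*}
\log\frac{\Psi_\sigma(\lambda)}{\Psi_\sigma(\lambda^*)}
&\le\frac1{V_\sigma(\rho)}\sum_{t\in R}(1-p_t(\rho))\,\theta_t\,(\lambda_t-\lambda_t^*)\\
&\le\frac1{V_\sigma(\rho)}\sum_{t\in R}\theta_tp_t'(\rho)(z_t-\rho)
=\frac{V_\sigma'(\rho)}{V_\sigma(\rho)}\Bigl(\sum_{t\in R}s_tz_t-\rho\Bigr)\le0.
\end{align*}
Under strict concavity, the second inequality is strict unless every $z_t$ equals $\rho$.
\end{proof}

\noindent\textbf{Existence and value.}
We prove by induction on $|R|$ that, in every subgame, $B$'s share strategy holds $A$'s expected payoff to at most $V_\sigma(a/b)$, and $A$'s share strategy secures at least that amount. This gives (i) and (ii). By the exchange of roles, it suffices to prove the statement about $B$'s strategy.

If $\sigma$ is not live, and in particular if $R=\emptyset$, the payoff is $g(k)$ and there is nothing to prove. Let $\sigma$ be live and let $T$ be the current cluster. For spending vectors $\mathbf x,\mathbf y$, let $\Phi(\mathbf x,\mathbf y)$ be the expectation of $V_{\sigma'}(a'/b')$, where $\sigma'$, $a'$ and $b'$ are the state and budgets after the round. By \eqref{eq:tower},
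\begin{equation}\label{eq:phi}
\Phi(\mathbf x,\mathbf y)=F_\sigma\bigl((p_t(z_t))_{t\in R}\bigr),\qquad
z_t=\begin{cases}x_t/y_t,&t\in T,\\ a'/b',&t\in R\setminus T.\end{cases}
\end{equation}
By the induction hypothesis, it is enough to show that $\Phi(\mathbf x,\mathbf y^*)\le V_\sigma(a/b)$ for every feasible $\mathbf x$. Randomized choices of $A$ then follow by averaging.

Suppose first that $a,b>0$, and write $s_t=s_t(\sigma,a/b)$. Player $B$ spends $s_tb>0$ on each $t\in T$ and keeps $b'=b\sum_{t\in R\setminus T}s_t$. If $T\ne R$, then $b'>0$ and
\[
\sum_{t\in R}s_tz_t=\sum_{t\in T}\frac{x_t}{b}+\frac{a'}{b}=\frac ab.
\]
If $T=R$, the sum is $\sum_{t\in T}x_t/b\le a/b$. In both cases Lemma~\ref{lem:nogain} gives the required bound.

The remaining cases are immediate from \eqref{eq:phi}. If $a=0<b$, then $B$ spends a positive amount on each battle in $T$ and keeps a positive amount unless $T=R$, so every $z_t$ is $0$. If $a>0=b$, monotonicity gives $\Phi\le V_\sigma(\infty)$. If $a=b=0$, every $z_t$ is $1$.

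\medskip
\noindent\textbf{Uniqueness.}
Let Assumption~\ref{ass:tech} hold strictly, and take any subgame perfect equilibrium. Since the game is constant-sum, $A$'s equilibrium payoff in each subgame is the value in (ii). At a live history with $a,b>0$, let $\mu$ be the distribution of $A$'s current spending. If $B$ plays $\mathbf y^*$ in this round and then returns to his equilibrium strategy, $A$ receives $\int\Phi(\mathbf x,\mathbf y^*)\,d\mu(\mathbf x)$. This deviation cannot benefit $B$, so the integral is at least $V_\sigma(a/b)$. By Lemma~\ref{lem:nogain}, the integrand is strictly below $V_\sigma(a/b)$ unless $\mathbf x=\mathbf x^*$. Hence $\mu$ puts probability one on $\mathbf x^*$. The same argument applies to $B$. \qed

\subsection{Proof of the Log-concavity Condition}\label{sec:lc}

For a state $(R,k)$, the sequences $j\mapsto g(k+j)$ and $j\mapsto1-g(k+|R|-j)$ are the two players' payoffs as functions of their own further wins. Both are nonnegative and nondecreasing, and both are log-concave by Assumption~\ref{ass:obj}. The condition is therefore a consequence of the following result.

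\begin{theorem}\label{thm:lc}
Let $0\le\gamma_0\le\dots\le\gamma_J$ satisfy $\gamma_j^2\ge\gamma_{j-1}\gamma_{j+1}$ for $1\le j\le J-1$. Let $K$ be a sum of independent Bernoulli variables with means $1-e^{-\lambda_1},\dots,1-e^{-\lambda_J}$. Then $\Psi(\lambda)=\E\,\gamma_K$ is log-concave on $[0,\infty)^J$.
\end{theorem}

The idea is to view $K$ as the number of occupied bins when bin $t$ receives a Poisson number of balls with mean $\lambda_t$. \citet*{DRY} used this change of variables to make expected matroid ranks concave. With a fixed number of balls, the expectation becomes a homogeneous polynomial, to which the next result applies.

\begin{lemma}[{\citealp[Theorems 2.25 and 2.30]{BH}}]\label{lem:BH}
Let $f$ be a homogeneous polynomial of degree $d\ge2$ in which every monomial of degree $d$ has a positive coefficient. Suppose that the Hessian of $\partial^\alpha f$ has at most one positive eigenvalue for every multi-index $\alpha$ with $|\alpha|=d-2$. Then $\log f$ is concave on the open positive orthant.
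\end{lemma}

Such a polynomial is Lorentzian, since the set of all exponents of degree $d$ is M-convex. The criterion was found independently by \citet*{ALOV}.

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
\emph{Step 1: Reduction to positive sequences.}
The case $\gamma\equiv0$ is trivial. Otherwise let $j_0$ be the first index with $\gamma_{j_0}>0$, and replace $\gamma_j$ by $\varepsilon^{j_0-j}\gamma_{j_0}$ for $j<j_0$. For small $\varepsilon>0$, the new sequence is positive, nondecreasing, and log-concave. Log-concavity of $\Psi$ passes to the limit $\varepsilon\downarrow0$, so we may assume that $\gamma_0>0$. Setting $\gamma_{J+1}=\gamma_{J+2}=\gamma_J$ preserves all three properties.

\emph{Step 2: A log-concave polynomial.}
For a multi-index $\alpha=(\alpha_0,\dots,\alpha_J)$, let $\kappa(\alpha)$ be the number of indices $t\ge1$ with $\alpha_t>0$. For $d\ge2$, define
\[
f_d(w_0,\dots,w_J)=\sum_{|\alpha|=d}\gamma_{\kappa(\alpha)}\,\frac{d!}{\alpha!}\,w^\alpha .
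\]
Fix $\alpha$ with $|\alpha|=d-2$. The Hessian of $\partial^\alpha f_d$ has entries $d!\,\gamma_{\kappa(\alpha+e_i+e_j)}$, where $e_i$ is a unit vector. Let $c=\kappa(\alpha)$, and let $E=\{t\ge1:\alpha_t=0\}$ be the set of empty bins. For $v\in\mathbb R^{J+1}$, put $u_0=\sum_{i\notin E}v_i$ and $u_1=\sum_{i\in E}v_i$. Two further balls occupy as many new bins as there are distinct elements of $E$ among $i$ and $j$. Hence
\begin{align*}
\sum_{i,j}\gamma_{\kappa(\alpha+e_i+e_j)}v_iv_j
&=\gamma_cu_0^2+2\gamma_{c+1}u_0u_1+\gamma_{c+2}u_1^2-(\gamma_{c+2}-\gamma_{c+1})\sum_{i\in E}v_i^2\\
&=\gamma_c\Bigl(u_0+\frac{\gamma_{c+1}}{\gamma_c}u_1\Bigr)^2-\Bigl(\frac{\gamma_{c+1}^2}{\gamma_c}-\gamma_{c+2}\Bigr)u_1^2-(\gamma_{c+2}-\gamma_{c+1})\sum_{i\in E}v_i^2 .
\end{align*}
The second term is nonpositive by log-concavity, and the third by monotonicity. The form is thus nonpositive on a hyperplane, so it has at most one positive eigenvalue. By Lemma~\ref{lem:BH}, $f_d$ is log-concave on the open positive orthant.

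\emph{Step 3: The Poisson limit.}
On the convex set where all $\lambda_t>0$ and $\sum_t\lambda_t<d$, let
\[
\Psi_d(\lambda)=f_d\Bigl(1-\frac1d\sum_t\lambda_t,\ \frac{\lambda_1}d,\dots,\frac{\lambda_J}d\Bigr).
\]
This is $f_d$ composed with an affine map, so it is log-concave. It equals the expectation of $\gamma_{\kappa}$ when $d$ balls are thrown independently, each landing in bin $t\ge1$ with probability $\lambda_t/d$ and otherwise in bin $0$. As $d\to\infty$, the counts in bins $1,\dots,J$ converge in distribution to independent Poisson variables with means $\lambda_t$. Bin $t$ is then occupied with probability $1-e^{-\lambda_t}$, so $\Psi_d\to\Psi$ pointwise. Therefore $\Psi$ is log-concave on $(0,\infty)^J$, and by continuity on $[0,\infty)^J$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{The Roles of the Assumptions}\label{sec:roles}

Proposition~\ref{prop:ratio} leaves a single candidate in each round. To rule out a pure equilibrium, it is therefore enough to find one profitable deviation from that candidate in one subgame. This yields two converses to Theorem~\ref{thm:main}.

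For the second, we let victory depend on \emph{which} battles are won. A \emph{monotone victory rule} is a nondecreasing function $f:\{0,1\}^n\to\{0,1\}$ that depends on every coordinate. Player $A$ receives $f$ evaluated at her vector of wins, and $B$ receives $1-f$. Weighted majority rules are examples, once irrelevant battles are discarded.

\begin{theorem}[Converses]\label{thm:converse}
Let battles be played one at a time.
\begin{enumerate}
\item[(i)] Fix any positive budgets, and let three battles share a technology $p$. Under majority rule, a pure subgame perfect equilibrium exists if and only if $p$ satisfies Assumption~\ref{ass:tech}.
\item[(ii)] Let every battle have the technology $z^r/(1+z^r)$ with $r\in(1/2,1]$. A monotone victory rule admits a pure subgame perfect equilibrium for every order of the battles and all budgets if and only if it is a quota rule.
\end{enumerate}
\end{theorem}

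Part (i) shows that heterogeneity requires no extra restriction on technologies. The condition needed for three identical battles suffices for any number of unequal ones.

Part (ii) shows that differences in technology and differences in weight have very different consequences. Under any rule other than a quota, there is a position in which one battle can stand in for two. The candidate strategy of a much richer player then spends almost everything on that battle. His opponent profits by conceding it and contesting the other two.

Assumption~\ref{ass:obj} is a sufficient condition, and we do not claim that it is necessary. It cannot simply be dropped, however.

\begin{example}\label{ex:obj}
Three lotteries are played in order with equal budgets. Let $\beta_1=1$ and $\beta_2=\beta_3=\varepsilon/(1-\varepsilon)$, and let $(g(0),\dots,g(3))=(0,\varepsilon,\varepsilon,1)$. If $0<\varepsilon<1/1734$, there is no pure subgame perfect equilibrium.
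\end{example}

\subsection{Comparative Statics}

\paragraph{The score.}
The score does not affect anyone's chance in a given battle, but it does affect where resources go.

\begin{proposition}\label{prop:score}
Consider a quota rule. Fix $R$ and $\rho$, and let $m\in\{1,\dots,|R|\}$ be the number of further wins that $A$ needs. For $t,j\in R$, the ratio $s_t/s_j$ is strictly increasing in $m$ if $p_t(\rho)<p_j(\rho)$, and constant in $m$ if $p_t(\rho)=p_j(\rho)$.
\end{proposition}

As $A$ falls behind, both players move resources toward the battles in which she is weakest. She can no longer avoid those battles, and $B$ expects to finish the series there.

\paragraph{News.}
Suppose now that battle $t$ has an unobserved type $\omega_t$, and that each technology $p_t(\cdot\,;\omega_t)$ satisfies Assumption~\ref{ass:tech}. Before spending is chosen in each round, a public signal is released about every unplayed battle. Types and signals take finitely many values and have a common prior. The collections consisting of one battle's type and its signals are independent across battles. Let $\hat p_t(z)$ be the expectation of $p_t(z;\omega_t)$ given the signals released so far.

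\begin{proposition}\label{prop:news}
Under Assumption~\ref{ass:obj}, Theorem~\ref{thm:main} holds in the game with news, with shares and values computed in each round from the current $\hat p_t$. Part (iii) applies if every type satisfies Assumption~\ref{ass:tech} strictly. The ex ante value is $F_{(\N,0)}\bigl((\E\,p_t(\rho_0;\omega_t))_{t\in\N}\bigr)$, whatever the accuracy and timing of the signals.
\end{proposition}

\subsection{Implications and Applications}

\paragraph{Playoff series.}
Home advantage makes the games of a series unequal. If teams draw on a fixed stock of energy, the model implies that the arrangement of home and away games has no effect on who wins the series. It does affect intensity. By Proposition~\ref{prop:score}, the further a team trails, the more both teams concentrate on its away games relative to its home games.

\paragraph{Sequential elections.}
When a majority of equally weighted races is at stake and funds are fixed, neither the calendar nor independent public polls favor a candidate ex ante. Spending should nonetheless follow both results and polls, with the two campaigns moving in proportion. Races of unequal weight are a different matter. By Theorem~\ref{thm:converse}(ii), a solution of the first-order conditions in that setting need not be an equilibrium.

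\section{Concluding Remarks}\label{sec:conc}

The even split in sequential Blotto games reflects the symmetry of the battles. What survives without that symmetry is the constant budget ratio. Players adapt to the score and to news, but they adapt in the same proportions, so the value of the series is that of the simultaneous game. Log-concavity in hazard rates shows that no deviation upsets this behavior. The converses show that the condition on technologies is exact and that quota rules are the only victory rules for which lottery contests always have a pure solution.

Three questions remain. The first is whether the same play is an equilibrium when results are public but spending is hidden; our proof uses a player's ability to react to the opponent's remaining budget. The second is how players randomize under weighted rules. The third is what happens with three or more players.

\appendix
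\bigskip
\begin{center}{\LARGE Appendix}\end{center}

\section{Proofs for Section~\ref{sec:disc}}

\subsection*{Proof of Theorem~\ref{thm:converse}}

Both ``if'' statements follow from Theorem~\ref{thm:main}. For the converses, note that in a pure subgame perfect equilibrium the actions in each round form a pure equilibrium of that round, with continuation payoffs equal to the values of the ensuing subgames.

\medskip
\noindent\emph{Part (i).}
Fix $\rho\in(0,\infty)$. There is a history at which $A$ has won the first battle and the remaining budgets $a,b>0$ have ratio $\rho$. If the third battle is reached, spending everything is optimal for both players. In the second round, therefore, $V^+\equiv1$ and $V^-=p$. Then $\theta=1-p(\rho)$ and $D=(1-p(\rho))p'(\rho)$, so Proposition~\ref{prop:ratio} gives $s=1/2$.

Against $y=b/2$, spending $x=zb/2$ with $0<z<2\rho$ leaves the budget ratio $2\rho-z$. This must not be profitable, so
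\[
\bigl(1-p(z)\bigr)\bigl(1-p(2\rho-z)\bigr)\ge\bigl(1-p(\rho)\bigr)^2 .
\]
Since $\rho$ and $z$ are arbitrary, $-\log(1-p)$ is midpoint concave. It is continuous, hence concave. The histories at which $B$ has won the first battle give the concavity of his hazard rate in the same way.

\medskip
\noindent\emph{Part (ii).}
We need a combinatorial fact. In it, $\xi_t\in\{0,1\}$ indicates that $A$ wins battle $t$.

\begin{lemma}\label{lem:minor}
If a monotone victory rule is not a quota rule, one can fix the outcomes of all but three battles so that, after relabeling, the rule becomes $\xi_1\vee(\xi_2\wedge\xi_3)$ or $\xi_1\wedge(\xi_2\vee\xi_3)$.
\end{lemma}

\begin{proof}
A symmetric monotone rule is a quota rule, so $f$ changes under the exchange of some two battles $i$ and $j$. For $U\subseteq\N\setminus\{i,j\}$, let $f_U(\xi_i,\xi_j)$ be the rule obtained when $A$ wins exactly the battles $U$ outside $\{i,j\}$. After swapping $i$ and $j$ if necessary, there is an $S$ with $f_S(1,0)=1$ and $f_S(0,1)=0$. By monotonicity, $f_S=\xi_i$. Because $f$ depends on battle $j$, there is also a $Q$ with
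\[
f_Q\in\{\xi_j,\ \xi_i\wedge\xi_j,\ \xi_i\vee\xi_j\}.
\]
Among all such pairs $(S,Q)$, choose one that minimizes $|S\triangle Q|$. Call $U$ \emph{intermediate} if $S\cap Q\subseteq U\subseteq S\cup Q$ and $U\ne S,Q$. By minimality, an intermediate $U$ has $f_U\ne\xi_i$, and $f_U$ does not depend on $\xi_j$. So $f_U$ is constant.

Suppose first that one of $S,Q$ contains the other. For an intermediate $U$, the function $f_U$ would lie between two nonconstant monotone functions, so it would equal $0$ at $(0,0)$ and $1$ at $(1,1)$. Hence there is no intermediate set, and $S$ and $Q$ differ in a single battle $l$. If $Q=S\cup\{l\}$, then $f_Q\ge\xi_i$ forces $f_Q=\xi_i\vee\xi_j$, and the rule on $\{i,j,l\}$ is $\xi_i\vee(\xi_j\wedge\xi_l)$. If $S=Q\cup\{l\}$, then $f_Q=\xi_i\wedge\xi_j$, and the rule is $\xi_i\wedge(\xi_j\vee\xi_l)$.

Otherwise choose $l\in S\setminus Q$ and $h\in Q\setminus S$. The sets $S\setminus\{l\}$ and $S\cup\{h\}$ are intermediate, so monotonicity gives $f_{S\setminus\{l\}}=0$ and $f_{S\cup\{h\}}=1$. The set $U=(S\setminus\{l\})\cup\{h\}$ is either intermediate or equal to $Q$. In both cases we can fix $\xi_j$ so that $f_U$ equals a constant $c$ whatever $\xi_i$ is. Fix the battles outside $\{i,j,l,h\}$ according to $S$. At $(\xi_l,\xi_h)=(0,0),(1,0),(0,1),(1,1)$, the resulting rule equals $0,\ \xi_i,\ c,\ 1$, respectively. It is $\xi_l\wedge(\xi_i\vee\xi_h)$ if $c=0$, and $\xi_h\vee(\xi_i\wedge\xi_l)$ if $c=1$.
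\end{proof}

Let $f$ not be a quota rule. Schedule the three battles from Lemma~\ref{lem:minor} last, in the order $1,2,3$. The two forms in the lemma turn into each other when the players exchange roles, so we may assume the form $\xi_1\vee(\xi_2\wedge\xi_3)$. Let the initial budget ratio be $\rho\le1$. Positive spending in that ratio, followed by the outcomes prescribed by the lemma, leads to a subgame with this rule and budget ratio $\rho$.

In the first round of this subgame, $V^+\equiv1$. After a loss $A$ needs both remaining battles, so $V^-(z)=p(z)^2$ by Theorem~\ref{thm:main}. Write $p=p(\rho)$, so that $p\le\rho^r$. Then $\theta=1-p^2$ and $D=2p(1-p)p'(\rho)$. By Proposition~\ref{prop:ratio}, a pure equilibrium has
\[
1-s=\frac{2p}{1+3p}\le2\rho^r,\qquad V=p+(1-p)p^2\le2\rho^r .
\]
If $A$ instead spends nothing in this round, the budget ratio becomes $\rho/(1-s)\ge\rho^{1-r}/2$. Since $p(z)\ge z^r/2$ for $z\le1$, she obtains at least
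\[
p\bigl(\rho^{1-r}/2\bigr)^2\ge\frac{\rho^{2r(1-r)}}{16}.
\]
This exceeds $2\rho^r$ when $\rho^{r(2r-1)}<1/32$, which holds for small $\rho$ because $r>1/2$. So no pure subgame perfect equilibrium exists. \qed

\subsection*{Proof of Example~\ref{ex:obj}}

Let $P(z)=\varepsilon z/(1-\varepsilon+\varepsilon z)$ be the technology of battles 2 and 3. After either outcome of battle 1, the remaining payoff is a positive affine transformation of a quota rule. Theorem~\ref{thm:main} gives
\[
V^+=\varepsilon+(1-\varepsilon)P^2,\qquad V^-=\varepsilon\bigl(1-(1-P)^2\bigr).
\]
At $\rho=1$ we have $P=\varepsilon$, $P'=\varepsilon(1-\varepsilon)$, and $p_1'=1/4$. Hence $\theta=\varepsilon(1-\varepsilon)$ and $D=2\varepsilon^2(1-\varepsilon)^2$. By Proposition~\ref{prop:ratio}, a pure equilibrium has $1-s\le8\varepsilon$ and payoff $V\le V^+(1)\le2\varepsilon$.

Suppose that $A$ spends half her budget on battle 1. She wins it with probability at least $1/3$, and the budget ratio becomes at least $1/(16\varepsilon)$, at which $P\ge1/17$. Since $V^+\ge P^2$, her payoff is at least $1/867>2\varepsilon$. \qed

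\subsection*{Proof of Proposition~\ref{prop:score}}

Write $p_t=p_t(\rho)$ and $q_t=1-p_t$, and let $\pi_h=\Pr(K_{R\setminus\{t,j\}}=h)$. Battle $t$ is pivotal when $A$ wins exactly $m-1$ of the others. Thus $\theta_t=q_j\pi_{m-1}+p_j\pi_{m-2}$, and similarly for $\theta_j$. It follows that
\[
\frac{s_t}{s_j}=\frac{p_t'(\rho)}{p_j'(\rho)}\cdot\frac{q_j+p_jw_m}{q_t+p_tw_m},\qquad w_m=\frac{\pi_{m-2}}{\pi_{m-1}},
\]
where $w_1=0$ and $w_{|R|}=\infty$, the latter case being read as a limit. The generating polynomial of $\pi$ has only negative real zeros, so Newton's inequalities make $w_m$ strictly increasing in $m$. The derivative of the last fraction with respect to $w_m$ has the sign of $p_jq_t-p_tq_j=p_j-p_t$. \qed

\subsection*{Proof of Proposition~\ref{prop:news}}

The functions $1-\hat p_t(z)$ and $\hat p_t(1/z)$ are finite mixtures of log-convex functions. By H\"older's inequality they are log-convex, and strictly so if the components are. Each $\hat p_t$ is therefore a technology satisfying Assumption~\ref{ass:tech}, and Lemma~\ref{lem:nogain} applies to it.

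Actions depend only on the public history and on private randomization. Given that history, the types and future signals of the unplayed battles remain independent across battles, and each battle's distribution depends only on its own past signals. The battles of the current cluster are thus won independently with probabilities $\hat p_t(x_t/y_t)$.

Fix the current spending, and hence the next budget ratio $z'$. The updated values of $\hat p_j(z')$, for $j\in R\setminus T$, are independent of each other and of the current outcomes. Each has its current value as its conditional mean. Because $F$ is affine in each coordinate, averaging over the next signals leaves the expected continuation value unchanged. So \eqref{eq:phi} holds with $\hat p_t$ in place of $p_t$, and the rest of the proof of Theorem~\ref{thm:main} applies as written. Averaging over the first round's signals in the same way gives the ex ante value. \qed

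\end{document}
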